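\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Decomposition of Integer Vectors]{Optimal Constants in the
Decomposition of Integer Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in Schinzel's problem of decomposing a
vector of $\Z^{k+1}$ into two short integer vectors. For the supremum
norm it is $2/(k+1)^{1/k}$. For the Euclidean norm we determine the
more general constant of Aliev, Schinzel and Schmidt, for all values
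of its three parameters, in terms of the constants of Hermite and
Rankin. Both results are cases of a formula valid for every bounded
star body. The main tool is an equidistribution theorem: the solution
lattices of distinct subsystems of a random system of linear
Diophantine equations are asymptotically independent.
\end{abstract}

\maketitle

\section{Introduction}

The decomposition of integer vectors into shorter ones was studied by
Schinzel in a series of papers, see \cite{Sch}. The general problem
is as follows. Let $d>l>m>0$ be integers and let $f$ be the distance
function of a bounded star body $K$ in $\R^d$. Thus $f$ is continuous,
positive homogeneous of degree $1$, and positive except at the origin
$o$. For an $m$--dimensional rational subspace $S$ of $\R^d$ put
$$P_f(S)=\min f(p_1)\cdots f(p_l),$$
where $p_1,\ldots,p_l$ run over the linearly independent integer
vectors whose span contains $S$. Let $H(S)$ and $H_\infty(S)$ be the
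Euclidean and the supremum norm of the vector of $m\times m$--minors
of a basis of $S\cap\Z^d$. Then
$$P_f(S)=O(H(S)^{e}),\qquad\text{where}\quad e=\frac{d-l}{d-m},$$
and one asks for the best constant. For the supremum norm $h(\cdot)$
and the Euclidean norm $|\cdot|$ the constants in question are
\begin{equation}\label{constants}
c_0(d,l,m)=\sup_S\frac{P_h(S)}{H_\infty(S)^{e}},\qquad
c(d,l,m)=\sup_S\frac{P_{|\cdot|}(S)}{H(S)^{e}}.
\end{equation}

The basic case $l=2$, $m=1$ concerns the representations $up+vq$ of a
given integer vector. Cha{\l}adus and Schinzel \cite{ChS} found that
$c_0(3,2,1)=2/\sqrt3$, and Aliev \cite{Al} proved for all $k\ge2$ that
\begin{equation}\label{aliev}
c_0(k+1,2,1)\le\frac{2}{(k+1)^{1/k}}.
\end{equation}
Improving a result of Cha{\l}adus, Aliev and Gruber \cite{AG}
constructed arbitrarily long vectors which asymptotically require half
of this bound. For the Euclidean norm, Aliev, Schinzel and Schmidt
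\cite{ASS} showed that
\begin{equation}\label{ass}
\gamma_{d-m,d-l}^{1/2}\le c(d,l,m)\le
\gamma_l^{l/2}\,\gamma_{d-m,d-l}^{1/2},
\end{equation}
and they improved the lower bound for $c(3,2,1)$. Here Rankin's
constant $\gamma_{n,w}$ \cite{Ra} is the supremum, over the lattices
of determinant $1$ in $\R^n$, of the least squared determinant of a
sublattice of rank $w$, and $\gamma_l=\gamma_{l,1}$ is Hermite's
constant. We show in Theorems \ref{euclid} and \ref{supnorm} that the
upper bounds in \eqref{aliev} and \eqref{ass} are always the true
values.

These upper bounds arise in two steps. One first chooses a suitable
rational subspace $V\supset S$ of dimension $l$, and then short
vectors in the lattice $V\cap\Z^d$. The constructions of
\cite{AG,ASS} prescribe the lattice which governs the first step. For
the combined bound to be sharp, the lattices $V\cap\Z^d$ must also be
nearly extremal, for all competing subspaces $V$ at once. In the case
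of \eqref{aliev} the number of these subspaces grows exponentially
with $k$. We prove that all these lattices vary independently.

For a real vector space $V$ let $\cL(V)$ be the space of classes $[L]$
of full lattices $L\subset V$ up to dilation, and let $\mu_V$ be its
$\SL(V)$--invariant probability measure. For a real matrix $Y$ with
$d$ columns put
$$V(Y)=\{p\in\R^d:Yp=o\},\qquad \Lambda^\perp(Y)=V(Y)\cap\Z^d.$$
Let $A_1,\ldots,A_r$ be integer matrices with $n$ columns, where $A_j$
consists of $w_j<d$ linearly independent rows. Let
$\cE=\cE(A_1,\ldots,A_r)$ be the space of all $(X,L_1,\ldots,L_r)$
with
$$X\in\R^{n\times d},\qquad \operatorname{rank}A_jX=w_j,\qquad
L_j\in\cL(V(A_jX))\quad(j=1,\ldots,r).$$
This is a fibre bundle over an open set of full measure in
$\R^{n\times d}$. It carries the measure
$$d\mu=d\mu_{V(A_1X)}(L_1)\cdots d\mu_{V(A_rX)}(L_r)\,dX.$$
Integer matrices $X$ which violate a rank condition are omitted from
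all sums.

\begin{theorem}\label{indep}
Let $n\ge1$ and $1\le w_j\le d-2$, and suppose that the row spaces of
$A_1,\ldots,A_r$ are pairwise distinct. Then, for every bounded Jordan
measurable set $\Omega\subset\R^{n\times d}$ and every bounded
continuous function $F$ on $\cE$,
\begin{multline}\label{equi}
\lim_{T\to\infty}\frac1{T^{nd}}\sum_{X\in T\Omega\cap\Z^{n\times d}}
F\Big(\frac XT,[\Lambda^\perp(A_1X)],\ldots,[\Lambda^\perp(A_rX)]\Big)\\
=\int_{\{X\in\Omega\}}F\,d\mu .
\end{multline}
\end{theorem}

Equal row spaces give equal lattices, so the hypothesis is necessary.
As an example, for large random $x,y\in\Z^d$, $d\ge3$, the lattices
orthogonal to $x+y,x+2y,\ldots,x+ry$ are asymptotically independent,
for every $r$.

The case $r=1$ is known in various forms, see Schmidt \cite{S98},
Marklof \cite{Ma}, and Horesh and Karasik \cite{HK}. A version for
vectors of prescribed length is due to Aka, Einsiedler and Shapira
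\cite{AES}. The new assertion in Theorem \ref{indep} is the
independence.

We return to the decomposition problem. For a lattice $L\subset\R^d$
of rank $l$ with successive minima $\lambda_i(f,L)$, and for an
$l$--dimensional subspace $V$, let
$$\delta(L)=\frac{\lambda_1(f,L)\cdots\lambda_l(f,L)}{\det L},\qquad
\kappa(V)=\sup_{[L]\in\cL(V)}\delta(L).$$
Thus $\kappa(V)=\alpha(K\cap V)/\Delta(K\cap V)$ is the quotient of the
anomaly and the critical determinant of the section $K\cap V$, see
\cite{GL}. For a real subspace $S$ of dimension $m$ define
$$C_f(S)=\sup_{\Lambda}\,\min_{M}\,\kappa(M^\perp)\det M .$$
Here $\Lambda$ runs over the full lattices of determinant $1$ in
$S^\perp$, and $M$ over the primitive sublattices of $\Lambda$ of rank
$d-l$. Orthogonal complements are taken in $\R^d$.

\begin{theorem}\label{general}
Let $d>l>m>0$ and let $f$ be the distance function of a bounded star
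body in $\R^d$.
\begin{itemize}
\item[\rm(i)] Every $m$--dimensional rational subspace $S$ satisfies
$$P_f(S)\le C_f(S)H(S)^e.$$
\item[\rm(ii)] Let $S_0$ be any $m$--dimensional real subspace, $\cU$
a neighborhood of $S_0$, $0\le\theta\le C_f(S_0)$ and $\epsilon>0$.
Then, for large $B$, there are $\gg B^d$ rational subspaces $S\in\cU$
with
$$H(S)\le B\quad\text{and}\quad
\left|\frac{P_f(S)}{H(S)^e}-\theta\right|<\epsilon .$$
\end{itemize}
\end{theorem}

There are only $O(B^d)$ rational subspaces with $H(S)\le B$, see
\cite{S68}. Hence a positive proportion of all rational subspaces is
nearly extremal. The quotient $H(S)/H_\infty(S)$ extends continuously
to real subspaces, and it follows that
\begin{equation}\label{c0formula}
c_0(d,l,m)=\sup_{S}\,C_h(S)\left(\frac{H(S)}{H_\infty(S)}\right)^{e},
\end{equation}
where $S$ now runs over all real subspaces of dimension $m$. Moreover,
both suprema in \eqref{constants} are also upper limits as
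$H(S)\to\infty$.

\begin{theorem}\label{euclid}
For all $d>l>m>0$,
$$c(d,l,m)=\gamma_l^{l/2}\,\gamma_{d-m,d-l}^{1/2}.$$
\end{theorem}

For instance, $c(3,2,1)=(4/3)^{3/4}$ and $c(5,3,1)=\sqrt3$.

\begin{theorem}\label{supnorm}
For all $k\ge2$,
$$c_0(k+1,2,1)=
\limsup_{\substack{a\in\Z^{k+1}\\ h(a)\to\infty}}\
\min_{p,q}\frac{h(p)h(q)}{h(a)^{1-1/k}}=\frac{2}{(k+1)^{1/k}},$$
where $p,q$ run over the linearly independent integer vectors with
$a\in\Z p+\Z q$.
\end{theorem}

Finally, we describe the best decomposition of a typical subspace. Let
$\Lambda$ be a random lattice of rank $d-m$ and determinant $1$ in
$\R^d$, whose span $U$ is uniformly distributed and whose class, given
$U$, has the law $\mu_U$. Given $\Lambda$, choose independent classes
$L_M$ with laws $\mu_{M^\perp}$, one for each primitive sublattice
$M\subset\Lambda$ of rank $d-l$.

\begin{theorem}\label{law}
Let $S$ be uniformly distributed on the $m$--dimensional rational
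subspaces with $H(S)\le B$. As $B\to\infty$, the quotient
$P_f(S)/H(S)^e$ converges in distribution to
$\min_M\delta(L_M)\det M$.
\end{theorem}

\section{The Spaces $\cE$, Mixing and Horospheres}\label{prelim}

Let $G=\SL_d(\R)$ and $\Gamma=\SL_d(\Z)$. Normalize Haar measure so
that $G/\Gamma$ has volume $1$. By uniqueness of the invariant measure,
every linear isomorphism $V\to V'$ carries $\mu_V$ to $\mu_{V'}$. Hence
the action
$$g(X,L_1,\ldots,L_r)=(Xg^{-1},gL_1,\ldots,gL_r)$$
of $G$ on $\cE$ preserves $\mu$. Non--empty open subsets of $\cE$ have
positive measure. We write $\cE_w=\cE(I_w)$, where $I_w$ is the
identity matrix of order $w$.

An integer matrix is \emph{primitive} if its rows are part of a basis
of the integer lattice. We use the following known results.

\begin{itemize}
\item[(A)] A unipotent element of $\SL(V)$ other than the identity is a
mixing transformation of $(\cL(V),\mu_V)$. This applies in particular
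to $\cL(\R^d)=G/\Gamma$. See Moore \cite{Mo} or \cite[Ch.~III]{BM}.

\item[(B)] Let $w+v=d$ with $w,v\ge1$, and for $Z\in\R^{v\times w}$ put
$$u(Z)=\begin{pmatrix}I_w&0\\ Z&I_v\end{pmatrix},\qquad
a_T=\begin{pmatrix}T^{-1}I_w&0\\ 0&T^{w/v}I_v\end{pmatrix}.$$
Then, for every continuous $\psi$ of compact support on $G/\Gamma$,
$$\lim_{T\to\infty}\int_{[0,1]^{v\times w}}\psi(a_Tu(Z)\Gamma)\,dZ
=\int_{G/\Gamma}\psi .$$
This is the equidistribution of expanding horospheres, see
\cite[\S2.2]{KM}.

\item[(C)] For $w<d$ the primitive matrices have natural density
$$\rho_w=\big(\zeta(d)\zeta(d-1)\cdots\zeta(d-w+1)\big)^{-1}$$
in $\Z^{w\times d}$, see e.g.\ \cite{MRW}.
\end{itemize}

Call a set $\cX\subset\Z^{n\times d}$ \emph{equidistributed in $\cE$
with density $\rho$} if \eqref{equi} holds when the sum is restricted
to $\cX$ and the integral is multiplied by $\rho$. Let $\nu_T$ be the
measure which puts the mass $T^{-nd}$ at each of the points
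$$\big(X/T,[\Lambda^\perp(A_1X)],\ldots,[\Lambda^\perp(A_rX)]\big),
\qquad X\in\cX.$$
To prove equidistribution it is enough to show that
$\int F\,d\nu_T\to\rho\int F\,d\mu$ for two kinds of \emph{test
functions}. These are the continuous functions of compact support on
$\cE$, and the continuous compactly supported functions of $X$ alone.
Indeed, the first kind gives vague convergence and the second excludes
a loss of mass. Here any closed null set of matrices $X$ may be
removed, because in a bounded region its small neighborhoods contain
only a small proportion of the points $X/T$.

\begin{lemma}\label{one}
Let $1\le w<d$. The primitive $w\times d$ matrices are equidistributed
in $\cE_w$ with density $\rho_w$, and all integer $w\times d$ matrices
are equidistributed with density $1$.
\end{lemma}

This is essentially the known case $r=1$. We include a proof in order
to have exactly this form. The main step of the paper is the next
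lemma.

\begin{lemma}\label{several}
Let $1\le w<n<d$ and let $A_1,\ldots,A_r$ be integer $w\times n$
matrices of rank $w$ with pairwise distinct row spaces. The primitive
$n\times d$ matrices are equidistributed in $\cE(A_1,\ldots,A_r)$ with
density $\rho_n$, and all integer $n\times d$ matrices are
equidistributed with density $1$.
\end{lemma}

\section{Proof of Lemma \ref{one}}

We use the unfolding method, as in Eskin and McMullen \cite{EM}. Put
$v=d-w$, $Y_0=(I_w\ \,0)$ and $z_0=(Y_0,[\Lambda^\perp(Y_0)])$. Let
$\Gamma_0$ be the stabilizer of $z_0$ in $\Gamma$. The points
$(Y,[\Lambda^\perp(Y)])$ with primitive $Y$ are precisely the points
$\gamma z_0$, $\gamma\in\Gamma/\Gamma_0$.

The group $G$ is transitive on $\cE_w$. The stabilizer of $z_0$
consists of the products $u(Z)\gamma$ with $\gamma\in\Gamma_0$, and its
quotient by $\Gamma_0$ is the torus $\R^{v\times w}/\Z^{v\times w}$.
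Hence the map $g\mapsto gz_0$ takes Haar measure on $G/\Gamma_0$ to
$c\mu$ for some $c>0$. For continuous $\psi$ of compact support on
$G/\Gamma$, the mean of $\psi$ over a fibre of this map is
$$\bar\psi(gz_0)=\int_{[0,1]^{v\times w}}\psi(gu(Z)\Gamma)\,dZ .$$
The dilation $D_T(Y,L)=(Y/T,L)$ commutes with $G$, and
$D_T^{-1}z_0=a_Tz_0$. Thus $D_T^{-1}gz_0=ga_Tz_0$, and (B) gives
\begin{equation}\label{horo}
\bar\psi(D_T^{-1}z)\to\int_{G/\Gamma}\psi\qquad
\text{for every }z\in\cE_w .
\end{equation}

Let $F$ be a test function of either kind, supported over a compact set
of matrices of rank $w$. Put
$$\Phi_T(g\Gamma)=T^{-wd}\sum_{\gamma\in\Gamma/\Gamma_0}
F(D_Tg\gamma z_0),$$
so that $\Phi_T(\Gamma)=\int F\,d\nu_T$. Unfolding the sum, we obtain
\begin{align*}
\int_{G/\Gamma}\Phi_T\psi
&=c\,T^{-wd}\int F(D_Tz)\bar\psi(z)\,d\mu(z)\\
&=c\int F(z)\bar\psi(D_T^{-1}z)\,d\mu(z).
\end{align*}
By \eqref{horo} and dominated convergence this tends to
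$c\int F\,d\mu\int\psi$. For $g$ near the identity the sum defining
$\Phi_T$ has $O(T^{wd})$ non--zero terms. Therefore
$$|\Phi_T(g\Gamma)-\Phi_T(\Gamma)|\ll\sup_z|F(gz)-F(z)|$$
uniformly in $T\ge1$, and the right side tends to $0$ as $g\to I_d$.
Choosing $\psi\ge0$ with integral $1$ and with support close to the
identity coset, we get $\Phi_T(\Gamma)\to c\int F\,d\mu$. So the
primitive matrices are equidistributed with density $c$, and $c=\rho_w$
by (C).

Let $R$ run over representatives of the non--singular integer
$w\times w$ matrices modulo right multiplication by $\GL_w(\Z)$. Every
integer $w\times d$ matrix of rank $w$ is uniquely of the form $RY$
with $Y$ primitive, and $\Lambda^\perp(RY)=\Lambda^\perp(Y)$. The
matrices with a given $R$ are therefore equidistributed with density
$\rho_w|\det R|^{-d}$. Counting Hermite normal forms gives
$$\sum_R|\det R|^{-d}=\zeta(d)\cdots\zeta(d-w+1)=\rho_w^{-1}.$$
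For the set of all integer matrices, every vague limit of the measures
$\nu_T$ is thus at least $\mu$. Its projection to $\R^{w\times d}$ is at
most Lebesgue measure, so it equals $\mu$. \qed

\section{Proof of Lemma \ref{several}}

We pass from a $\Gamma$--invariant limit measure to an invariant
measure on a product of homogeneous spaces, by the usual duality. We
then use the classical fact that an ergodic transformation is disjoint,
in the sense of Furstenberg \cite{Fu}, from an identity.

Let $\cX$ be one of the two sets in the lemma and let $\rho$ be its
asserted density. We work over the set $\cM$ of real $n\times d$
matrices of rank $n$. Let $W_j\subset\R^n$ be the row space of $A_j$.

\medskip
\noindent\emph{Step 1. Limit measures.} Fix $j$. After a substitution
$X\mapsto UX$ with $U\in\GL_n(\Z)$, the lattice $\Lambda^\perp(A_jX)$
is the one defined by the first $w$ rows of $X$, and the other rows are
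free. By Lemma \ref{one}, the set of all integer matrices is therefore
equidistributed in $\cE(A_j)$.

This holds for each $j$. Hence, over any compact subset of $\cM$, the
measures $\nu_T$ belonging to $\cX$ are tight as $T\to\infty$. Let $\nu$
be their limit along a subsequence. It suffices to prove that
$\nu=\rho\mu$.

By Lemma \ref{one}, applied with $n$ in place of $w$, the projection of
$\nu$ to $\cM$ is $\rho\,dX$. Thus $\nu=\rho\int\nu^X\,dX$, where $\nu^X$
is a probability measure on $\prod_j\cL(V(A_jX))$. Since
$\cX\subset\Z^{n\times d}$, the projection of $\nu$ to $\cE(A_j)$ is at
most the measure $\mu$ of that space. So for almost all $X$,
\begin{equation}\label{dominated}
\text{the $j$th marginal of $\nu^X$ is at most }\rho^{-1}\mu_{V(A_jX)} .
\end{equation}
For $\gamma\in\Gamma$ we have $\cX\gamma^{-1}=\cX$ and
$\Lambda^\perp(A_jX\gamma^{-1})=\gamma\Lambda^\perp(A_jX)$. Hence each
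$\nu_T$ is $\Gamma$--invariant, and so is $\nu$. As $\Gamma$ is
countable, outside a $\Gamma$--invariant null set of matrices $X$ we
have
\begin{equation}\label{invariance}
\gamma_*\nu^X=\nu^{X\gamma^{-1}}\qquad\text{for all }\gamma\in\Gamma .
\end{equation}

\medskip
\noindent\emph{Step 2. Duality.} Fix $X_0\in\cM$ and put
$V_j=V(A_jX_0)$, $\cL_j=\cL(V_j)$ and $\mu_j=\mu_{V_j}$. Since $n<d$,
the map $g\mapsto X_0g$ is a submersion of $G$ onto $\cM$. Thus a Borel
subset of $\cM$ is null if and only if its preimage is null. The
element $g$ maps $V(A_jX_0g)$ onto $V_j$, so that
$$\tau_g=g_*\nu^{X_0g}$$
is a probability measure on $\cL_1\times\cdots\times\cL_r$. By
\eqref{invariance}, $\tau_{g\gamma}=\tau_g$ for almost all $g$ and all
$\gamma\in\Gamma$. Let $\tau$ be the probability measure on
$$G/\Gamma\times\cL_1\times\cdots\times\cL_r$$
which projects to Haar measure on $G/\Gamma$ and has the conditional
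measures $\tau_g$.

If $u\in G$ satisfies $X_0u=X_0$, then $u$ preserves each $V_j$ and
$\tau_{ug}=u_*\tau_g$. Hence $\tau$ is invariant under the simultaneous
action of $u$ on all the factors.

\medskip
\noindent\emph{Step 3. Transvections.} Choose a column $s\ne o$ with
$X_0s=o$. For a non--zero row $\xi\in\R^n$ put
$$u_\xi=I_d+s\,\xi X_0 .$$
We have $s\xi X_0\neq0$, $(s\xi X_0)^2=0$ and $X_0u_\xi=X_0$. So $u_\xi$
preserves $\tau$, and by (A) it is mixing on $G/\Gamma$. The restriction
of $u_\xi$ to $V_j$ is unipotent. It is the identity if and only if the
linear form $\xi X_0$ vanishes on $V_j$, that is, if and only if
$\xi\in W_j$. By (A),
\begin{equation}\label{dichotomy}
u_\xi\text{ acts on }\cL_j\
\begin{cases}
\text{trivially}&\text{if }\xi\in W_j,\\
\text{as a mixing transformation}&\text{if }\xi\notin W_j .
\end{cases}
\end{equation}

By \eqref{dominated}, the marginal of $\tau$ on $\cL_j$ is absolutely
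continuous with respect to $\mu_j$. Since $w<n$, there is a
$\xi\notin W_j$. The marginal is invariant under the ergodic
transformation $u_\xi$, and therefore it equals $\mu_j$.

We now show by induction on $j$ that the marginal $\tau_j$ of $\tau$ on
$$\mathcal Z_j=G/\Gamma\times\cL_1\times\cdots\times\cL_j$$
is the product of Haar measure and $\mu_1,\ldots,\mu_j$. This holds for
$j=0$. Let $j\ge1$. The spaces $W_i$ are distinct and of equal
dimension, so there is a non--zero
$$\xi\in W_j\setminus(W_1\cup\cdots\cup W_{j-1}).$$
By \eqref{dichotomy}, $u_\xi$ is mixing on each factor of
$\mathcal Z_{j-1}$. It is therefore ergodic for the product measure
$\tau_{j-1}$. On $\cL_j$ it acts trivially. Hence, for a Borel set
$E\subset\cL_j$, the measure
$$E'\mapsto\tau_j(E'\times E)$$
on $\mathcal Z_{j-1}$ is $u_\xi$--invariant. It is at most $\tau_{j-1}$
and has total mass $\mu_j(E)$. By ergodicity it equals
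$\mu_j(E)\tau_{j-1}$. Thus $\tau_j=\tau_{j-1}\times\mu_j$.

For $j=r$ we conclude that $\tau_g=\mu_1\times\cdots\times\mu_r$ for
almost all $g$. Consequently $\nu^X$ is the product of the measures
$\mu_{V(A_jX)}$ for almost all $X$, and $\nu=\rho\mu$. \qed

\section{Proof of Theorem \ref{indep}}

We reduce the theorem to Lemma \ref{several} by shifting the rows of
$X$ by multiples of one auxiliary row.

For test functions of $X$ alone the assertion is the convergence of
Riemann sums. This is the case $r=0$, and we use induction on $r$. The
space $\cE$ is a closed subset of
$\R^{n\times d}\times\cE_{w_1}\times\cdots\times\cE_{w_r}$. By the
Stone--Weierstrass theorem it is enough to consider
$$F(X,L_1,\ldots,L_r)=\varphi(X)\prod_{j=1}^rF_j(A_jX,L_j),$$
where $\varphi$ and the $F_j$ are real, continuous and of compact
support. Number the matrices so that $w=w_r$ is the largest rank.

The function $\bar F_r(Y)=\int F_r(Y,L)\,d\mu_{V(Y)}(L)$ is continuous
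and of compact support. If we put $\bar F_r$ in place of $F_r$, then
$\int F\,d\mu$ does not change, the last factor can be absorbed in
$\varphi$, and the induction hypothesis applies. We may thus replace
$F_r$ by $F_r-\bar F_r$. After rescaling, all $F_j$ are continuous,
$|F_j|\le1$, and
\begin{equation}\label{meanzero}
\int F_r(Y,L)\,d\mu_{V(Y)}(L)=0\qquad\text{for all $Y$ of rank $w$}.
\end{equation}
For an integer $w_j\times d$ matrix $Y$ put
$F_j^T(Y)=F_j(Y/T,[\Lambda^\perp(Y)])$, or $F_j^T(Y)=0$ if the rows of
$Y$ are dependent. We have to show that
$$\Sigma_T=T^{-nd}\sum_X\varphi(X/T)\prod_{j=1}^rF_j^T(A_jX)\to0 .$$

For $j<r$ the row space of $A_r$ is not contained in that of $A_j$. So
there is a column $\beta_j\in\Z^n$ with $A_j\beta_j=o$ and
$A_r\beta_j\ne o$. Choose also $\beta_r\in\Z^n$ with $A_r\beta_r\ne o$.
Fix a large integer $N$, and for $t\in\{1,\ldots,N\}^r$ put
$$\beta(t)=t_1\beta_1+\cdots+t_r\beta_r,\qquad b(t)=A_r\beta(t).$$
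Let $y\in\Z^d$ run over the rows with $h(y)\le T/N^2$. Substitute
$X+\beta(t)y$ for $X$ in $\Sigma_T$ and average over $t$ and $y$. The
argument of $\varphi$ changes by $O(1/N)$. Writing $\E$ for averages,
we get
\begin{equation}\label{shifted}
\Sigma_T=T^{-nd}\sum_X\varphi(X/T)\,\E_y\E_t
\prod_{j=1}^rF_j^T\big(A_jX+A_j\beta(t)y\big)+O(\eta_N),
\end{equation}
where $\eta_N\to0$ as $N\to\infty$. Here and below the implied
constants are independent of $N$ and $T$.

For $j<r$ the $j$th factor in \eqref{shifted} does not depend on $t_j$.
Apply the Cauchy--Schwarz inequality once for each of
$t_1,\ldots,t_r$. This is the box norm inequality, see
\cite[Appendix~B]{GT}. It bounds the modulus of the average over $t$ by
$Q(A_rX,y)^{1/2^r}$, where
$$Q(Y,y)=\E_{t^0,t^1}\prod_{\omega\in\{0,1\}^r}
F_r^T\big(Y+b(t^\omega)y\big)\ge0$$
and $t^\omega=(t_1^{\omega_1},\ldots,t_r^{\omega_r})$. The matrices
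$Y=A_rX$ which occur lie in a cube of side $O(T)$, and each of them
comes from $O(T^{(n-w)d})$ matrices $X$. Let $Y$ run over all integer
points of such a cube, with side a fixed multiple of $T$. By Jensen's
inequality,
\begin{equation}\label{box}
|\Sigma_T|\ll\big(\E_{Y,y}\,Q(Y,y)\big)^{1/2^r}+\eta_N .
\end{equation}

Fix $t^0,t^1$ such that the $2^r$ columns $b(t^\omega)$ are distinct.
Then the $w\times(w+1)$ matrices $(I_w\ \,b(t^\omega))$ have distinct row
spaces, and
$$Y+b(t^\omega)y=\big(I_w\ \ b(t^\omega)\big)
\begin{pmatrix}Y\\ y\end{pmatrix}.$$
Since $w+1<d$, Lemma \ref{several} applies. Together with
\eqref{meanzero} it gives
$$\E_{Y,y}\prod_\omega F_r^T\big(Y+b(t^\omega)y\big)\to0
\qquad\text{as }T\to\infty .$$
It remains to count the other pairs $t^0,t^1$. Suppose that
$\omega_i\ne\omega_i'$ and fix all variables except $t_i^0$. As
$A_r\beta_i\ne o$, the equation $b(t^\omega)=b(t^{\omega'})$ holds for at
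most one value of $t_i^0$. So the proportion of the other pairs is at
most $4^r/N$. By \eqref{box},
$$\limsup_{T\to\infty}|\Sigma_T|\ll(4^r/N)^{1/2^r}+\eta_N,$$
and we let $N\to\infty$. \qed

\section{Proof of Theorem \ref{general}}\label{proofgeneral}

Put $n=d-m$ and $w=d-l$. Then $1\le w<n<d$ and $e=w/n$. As before,
$\cM$ is the set of real $n\times d$ matrices of rank $n$.

The function $f$ lies between two positive multiples of the Euclidean
norm. By Hadamard's inequality and Minkowski's second theorem there are
constants $c_1,c_2>0$ such that
\begin{equation}\label{bounds}
c_1\le\delta(L)\le c_2\qquad\text{for all lattices $L$ of rank $l$}.
\end{equation}
As $g\to I_d$, the quotient $f(gp)/f(p)$ tends to $1$ uniformly in
$p\ne o$. Hence $\delta(gL)/\delta(L)\to1$ uniformly in $L$. In
particular, $\delta$ and $\kappa$ are continuous (compare
\cite[Lemma~1.3]{AG}).

For a matrix $Y$ with independent rows let $D(Y)$ be the determinant of
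the lattice generated by its rows. For each $w$--dimensional rational
subspace of $\R^n$ choose a primitive $w\times n$ matrix with this row
space, and list these matrices as $A_1,A_2,\ldots$ If the rows of
$X\in\cM$ form a basis of a lattice $\Lambda$, then the matrices $A_jX$
give bases of all primitive sublattices of $\Lambda$ of rank $w$. Put
$$t_j(X)=\frac{D(A_jX)}{D(X)^{e}},\qquad
\Theta(X)=\min_j\,\kappa(V(A_jX))\,t_j(X).$$
These functions are invariant under dilations of $X$, so that
\begin{equation}\label{Ctheta}
C_f(S)=\sup\{\Theta(X):X\in\cM,\ V(X)=S\}.
\end{equation}

(i): A rational subspace $S$ is of the form $V(X)$ with a primitive
matrix $X$, which is unique up to left multiplication by $\GL_n(\Z)$.
The $l$--dimensional rational subspaces containing $S$ are the spaces
$V(A_jX)$, and the matrices $A_jX$ are primitive. A primitive sublattice
of $\Z^d$ and its orthogonal lattice have the same determinant. Thus
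$$H(S)=D(X),\qquad \det\Lambda^\perp(A_jX)=D(A_jX).$$
The least value of $f(p_1)\cdots f(p_l)$ for independent vectors of a
lattice of rank $l$ is the product of its successive minima. Therefore
\begin{equation}\label{exact}
\frac{P_f(S)}{H(S)^e}=\min_j\,\delta(\Lambda^\perp(A_jX))\,t_j(X).
\end{equation}
The right side is at most $\Theta(X)$, and (i) follows from
\eqref{Ctheta}.

(ii): We first note that locally only finitely many indices matter. Let
$\cK\subset\cM$ be compact and fix $X_1\in\cK$. Every $X\in\cK$ equals
$X_1g$ with $g$ in a compact subset of $G$. Hence $t_j(X)\asymp t_j(X_1)$
uniformly in $j$ and $X\in\cK$. A lattice has only finitely many
sublattices of rank $w$ and bounded determinant, so
$t_j(X_1)\to\infty$. Consequently there is an $r=r(\cK)$ with
\begin{equation}\label{finite}
c_1t_j(X)>c_2t_1(X)\qquad\text{for all }j>r\text{ and }X\in\cK .
\end{equation}
By \eqref{bounds}, the indices $j>r$ can then be dropped from
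\eqref{exact} and from the definition of $\Theta$ whenever a dilate of
$X$ lies in $\cK$. In particular, $\Theta$ is continuous.

We may assume that $0<\theta<C_f(S_0)$. By \eqref{Ctheta} there is a
matrix $X$ with $V(X)=S_0$ and $\Theta(X)>\theta$. Multiply its first
row by a factor $\sigma$ which decreases from $1$ to $0$. For the
sublattice generated by the first $w$ rows, $t_j$ is multiplied by
$\sigma^{1-e}$. So $\Theta$ tends to $0$, and by continuity there is an
$X_0\in\cM$ with
$$V(X_0)=S_0,\qquad\Theta(X_0)=\theta .$$

Choose a compact neighborhood $\cK$ of $X_0$ so small that
$V(X)\in\cU$ for $X\in\cK$ and that no two distinct matrices in $\cK$
are equivalent under $\GL_n(\Z)$. Let $r=r(\cK)$. The function
\begin{equation}\label{Psi}
\Psi(X,L_1,\ldots,L_r)=\min_{j\le r}\,\delta(L_j)\,t_j(X)
\end{equation}
is continuous on the part of $\cE(A_1,\ldots,A_r)$ lying over $\cM$. The
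classes $L_j$ can be chosen separately, so the supremum of $\Psi$ on the
fibre over $X_0$ is $\Theta(X_0)=\theta$. Hence the conditions
$$X\in\operatorname{int}\cK,\qquad|\Psi-\theta|<\epsilon$$
define a non--empty open set, and this set has positive measure.

By Lemma \ref{several}, for large $T$ there are $\gg T^{nd}$ primitive
matrices $X$ for which
$(X/T,[\Lambda^\perp(A_1X)],\ldots,[\Lambda^\perp(A_rX)])$ lies in this
set. The subspaces $S=V(X)$ are distinct and belong to $\cU$. By
\eqref{exact} and \eqref{finite} they satisfy
$|P_f(S)H(S)^{-e}-\theta|<\epsilon$. Finally,
$H(S)\le T^n\max_{\cK}D$, and we choose $T$ so that the right side
equals $B$. \qed

\section{Proofs of Theorems \ref{euclid} and \ref{supnorm}}

Let $f$ be the Euclidean norm. By Minkowski's theorem on the successive
minima of a ball \cite{GL}, $\delta(L)\le\gamma_l^{l/2}$, with equality
for a lattice at which Hermite's constant is attained. So
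$\kappa(V)=\gamma_l^{l/2}$ for every $V$. By the definition of Rankin's
constant,
$$C_f(S)=\gamma_l^{l/2}\,\gamma_{d-m,d-l}^{1/2}$$
for every $S$, and Theorem \ref{euclid} follows from Theorem
\ref{general}. \qed

\medskip
Now let $f=h$, $d=k+1$, $l=2$ and $m=1$, so that $e=1-1/k$. The
successive minima of a plane lattice with respect to a norm are attained
on a basis. Hence the minimum of $h(p)h(q)$ in Theorem \ref{supnorm}
equals $P_h(\R a)$. Also $H_\infty(\R a)\le h(a)$, with equality for
primitive $a$. The upper limit in the theorem is therefore at most
$c_0(k+1,2,1)$. In view of Aliev's inequality \eqref{aliev}, it remains
to show that it is at least $2d^{-1/k}$.

We use the same direction and the same lattice as Aliev and Gruber
\cite[Section~8]{AG}, who describe it as the critical lattice of a
generalized honeycomb. Let $\mathbf 1=(1,\ldots,1)$ and
$S_0=\R\mathbf 1$. The lattice
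$$\Lambda_0=\{z\in\Z^d:z_1+\cdots+z_d=0\}$$
has determinant $\sqrt d$. Put $\sigma=d^{-1/(2k)}$ and let $\Lambda$ be
the polar lattice of $\sigma\Lambda_0$ in $S_0^\perp$. Then
$\det\Lambda=1$. Each primitive sublattice $M\subset\Lambda$ of rank
$k-1$ consists of the vectors of $\Lambda$ orthogonal to some primitive
$z\in\Lambda_0$, and
$$\det M=\sigma|z|,\qquad M^\perp=\R\mathbf 1+\R z .$$
Let $z_+$ and $z_-$ be the largest and the smallest coordinate of $z$.
Then $z_+\ge1$, $z_-\le-1$ and
$$h(x\mathbf 1+yz)=\max\{|x+yz_+|,\,|x+yz_-|\}\qquad(x,y\in\R).$$
Let $L\subset M^\perp$ be the lattice on which both $x+yz_+$ and
$x+yz_-$ are integers. It satisfies
$$\lambda_1(h,L)=\lambda_2(h,L)=1,\qquad
\det L=\frac{\sqrt d\,|z|}{z_+-z_-}.$$
Thus $\kappa(M^\perp)\det M\ge\sigma(z_+-z_-)/\sqrt d\ge2\sigma/\sqrt d$
for every $M$, and so $C_h(S_0)\ge2\sigma/\sqrt d$.

By Theorem \ref{general}(ii) there is a sequence of primitive vectors
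$a$ with
$$h(a)\to\infty,\qquad \R a\to S_0,\qquad
\frac{P_h(\R a)}{|a|^{1-1/k}}\to\frac{2\sigma}{\sqrt d}.$$
Along this sequence $|a|/h(a)\to\sqrt d$. Hence
$$\frac{P_h(\R a)}{h(a)^{1-1/k}}\to
2\,d^{-\frac1{2k}-\frac12}\,d^{\frac12-\frac1{2k}}
=\frac{2}{(k+1)^{1/k}},$$
which proves Theorem \ref{supnorm}. \qed

\section{Proof of Theorem \ref{law}}

We keep the notation of Section \ref{proofgeneral}. Let
$\cQ=\GL_n(\Z)\backslash\cM$ be the space of lattices of rank $n$ in
$\R^d$, with the measure $d\Lambda$ induced by Lebesgue measure. Lebesgue
measure on $\cM$ is invariant under $\SL_n(\R)$ on the left and under the
orthogonal group on the right, and it is homogeneous under dilations.
Hence $d\Lambda$ is the product of a measure without atoms for
$\det\Lambda$ and the law of the random lattice of determinant $1$ in
Theorem \ref{law}. The set $\{\det\Lambda\le1\}$ has finite measure.

Let $\chi$ be a bounded continuous function on $\R$. For $\Lambda\in\cQ$
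let $\bar\chi(\Lambda)$ be the expectation of
$$\chi\Big((\det\Lambda)^{-e}\min_M\delta(L_M)\det M\Big)$$
with respect to the independent classes $L_M$. Write
$\Lambda_S=S^\perp\cap\Z^d$.

Every continuous function $\psi$ of compact support on $\cQ$ has the form
$\sum_{U\in\GL_n(\Z)}\varphi(UX)$, where $\varphi$ is continuous with
compact support $\cK\subset\cM$. Take $r=r(\cK)$ and $\Psi$ as in
\eqref{Psi}. Apply Lemma \ref{several} for primitive matrices to
$\varphi(X)\chi(\Psi)$. By \eqref{exact} and \eqref{finite},
\begin{equation}\label{lawsmooth}
T^{-nd}\sum_S\psi(T^{-1}\Lambda_S)\,
\chi\Big(\frac{P_f(S)}{H(S)^e}\Big)
\to\rho_n\int_{\cQ}\psi(\Lambda)\bar\chi(\Lambda)\,d\Lambda .
\end{equation}

Schmidt proved that the number of primitive sublattices of $\Z^d$ of rank
$n$ and determinant at most $B$ is asymptotic to a positive multiple of
$B^d$ \cite{S68}. He also proved that their similarity classes become
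equidistributed with respect to the invariant probability measure
\cite{S98}. Put $B=T^n$. These results show that, apart from an
arbitrarily small proportion, the lattices $T^{-1}\Lambda_S$ with
$H(S)\le B$ stay in a fixed compact subset of $\cQ$. Therefore
\eqref{lawsmooth} remains true when $\psi$ is the characteristic
function of $\{\det\Lambda\le1\}$. Dividing by the same relation for
$\chi=1$, we obtain the theorem. \qed

\medskip
\noindent{\bf Remark.} The proofs give no rate of convergence and no
explicit extremal sequences. For the supremum norm, \eqref{c0formula}
reduces every $c_0(d,l,m)$ to an extremal problem for real lattices and
sections of the cube. We have evaluated this expression only for $l=2$,
$m=1$.

\end{document}
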